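\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\rr}{{r(\cdot)}}
\newcommand{\ppd}{{p'(\cdot)}}
\newcommand{\qqd}{{q'(\cdot)}}
\newcommand{\rrd}{{r'(\cdot)}}
\newcommand{\al}{{\alpha(\cdot)}}

\title[A short proof for variable fractionality]{A short proof of the bounds
for the maximal operator with variable fractionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $L^\pp$-to-$L^\qq$ bounds of
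Gon\c{c}alves and Oikari for the variable fractional maximal operator $M^\al$.
H\"older's inequality shows that a Hedberg type estimate holds on half of each
ball, and a covering argument turns this into the norm bound. The proof treats
balls and dyadic sets together, and it removes the Muckenhoupt assumption on
$1/\al$. We also shorten the proof of the accompanying results for the Riesz
potential.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
For constant exponents $1<p\le q<\infty$ and $\alpha=1/p-1/q$, the
$L^p$-to-$L^q$ bound for the fractional maximal operator $M^\alpha$ follows from
the $L^p$ bound for the Hardy--Littlewood maximal operator $M$. The link is an
estimate of the kind introduced by Hedberg \cite{Hed72}:
\begin{equation}\label{eq:Hedberg}
M^\alpha f\le (Mf)^{p/q}\qquad\text{if }\|f\|_{L^p}\le1.
\end{equation}
For log-H\"older continuous exponents $\pp,\qq$ and constant $\alpha$,
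Capone--Cruz-Uribe--Fiorenza \cite{CCF07} obtained the $L^\pp$-to-$L^\qq$ bound
from variants of \eqref{eq:Hedberg}. Gorosito--Pradolini--Salinas \cite{GPS12}
later gave a shorter pointwise argument.

Without continuity, the basic necessary conditions are of Muckenhoupt type; see
Kopaliani \cite{Kop07} for $M$ and Cruz-Uribe--Roberts \cite{CR24} for
$M^\alpha$. When $\pp$ stays away from $1$ and $\infty$, the boundedness of $M$
on $L^\pp$ has been characterized by Diening \cite{Die05}, Lerner \cite{Ler26}
and Gon\c{c}alves--Oikari--Roberts \cite{GOR26}.

Gon\c{c}alves--Oikari \cite{GO26} let the fractionality vary as well. Let $\B$
be a nonempty family of sets of finite positive measure in $(X,\mu)$, and write
$\ave{h}_B:=\mu(B)^{-1}\int_Bh\ud\mu$. For a measurable $\al:X\to[0,1]$, their
operator is
\[
M^\al_\B f:=\sup_{B\in\B}\lambda_B\ave{|f|}_B1_B,
\qquad \lambda_B:=\mu(B)^{\ave{\alpha}_B},
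\]
and $M_\B$ denotes the case $\al=0$. The relevant Muckenhoupt constants are
\[
[1]_{A^\al_{\pp,\qq}(\B)}:=\sup_{B\in\B}
\lambda_B\frac{\|1_B\|_\qq\|1_B\|_\ppd}{\mu(B)},
\qquad
[1]_{A_\rr(\B)}:=\sup_{B\in\B}\frac{\|1_B\|_\rr\|1_B\|_\rrd}{\mu(B)}.
\]
As in \cite{GO26}, we consider two settings. We attach a covering constant
$\kappa$ to each.
\begin{itemize}
\item[(E)] $X=\R^n$ with Lebesgue measure, $\B$ consists of all open balls, and
$\kappa=3^n$.
\item[(D)] $(X,\mu)$ is $\sigma$-finite, $\B$ is countable, any two of its sets
are nested or disjoint, and $\kappa=1$.
\end{itemize}
The main result of \cite{GO26}, given by the first two theorems of its
Section~1.2, states that if $1<\pp\le\qq<\infty$, then
\begin{equation}\label{eq:GO}
\begin{split}
[1]_{A^\al_{\pp,\qq}(\B)}&\lesssim\|M^\al_\B\|_{L^\pp\to L^\qq}\\
&\lesssim_\kappa[1]_{A^\al_{\pp,\qq}(\B)}\bigl([1]_{A_{1/\al}(\B)}\bigr)^m
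\|M_\B\|_{L^\qqd}\|M_\B\|_{L^\pp}.
\end{split}
\end{equation}
Here $m=3$ in (E), $m=1$ in (D), and $\|M_\B\|_{L^\rr}$ is the operator norm on
$L^\rr$.

\subsection{Main results}
We prove \eqref{eq:GO} with $m=0$ and with explicit constants.

\begin{theorem}\label{thm:Max}
In either setting {\rm(E)} or {\rm(D)}, let $\al,\pp,\qq$ be measurable, with
$0\le\al\le1$ and $1<\pp\le\qq<\infty$. Then
\[
[1]_{A^\al_{\pp,\qq}(\B)}\le\|M^\al_\B\|_{L^\pp\to L^\qq}
\le16\kappa\,[1]_{A^\al_{\pp,\qq}(\B)}\|M_\B\|_{L^\qqd}\|M_\B\|_{L^\pp}.
\]
\end{theorem}

The exponents need not be bounded away from $1$ or $\infty$.
Theorem~\ref{thm:Max} contains \eqref{eq:GO}, because $[1]_{A_\rr(\B)}\ge1/4$
for every exponent $\rr$ (by H\"older's inequality, or by
Lemma~\ref{lem:Indicator}).

The proof in \cite{GO26} has five ingredients: the sub-additivity of
$A\mapsto\mu(A)^{1-\ave{\alpha}_A}$, a sparse domination adapted to this set
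function, estimates for harmonic means of the exponents, a Carleson embedding
into variable sequence spaces, and a transfer from dyadic lattices to balls. Our
proof of Theorem~\ref{thm:Max} uses none of them. It rests on the observation
that \eqref{eq:Hedberg} survives on half of each set: if $\|M_\B f\|_\pp\le1$,
then
\begin{equation}\label{eq:Half}
\lambda_B\ave{|f|}_B\le4\,[1]_{A^\al_{\pp,\qq}(\B)}\,(M_\B f)^{\pp/\qq}
\quad\text{on at least half of }B.
\end{equation}
To see this, one applies H\"older's inequality on the part of $B$ where the
right-hand side is small (Proposition~\ref{prop:Half}).

The passage from \eqref{eq:Half} to a norm bound is classical. It consists of
duality and the covering argument of Fefferman--Stein \cite{FS71}, and in effect
it bounds a median maximal operator on $L^\qq$. For that operator, and for this
use of the maximal function on the associate space, see Lerner
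\cite{Ler24,Ler26}. We include the few lines that are needed.

The other two theorems of \cite[Section~1.2]{GO26} concern Riesz potentials.
They are independent of Theorem~\ref{thm:Max}, and their proof can also be
shortened. For a family $\D$ as in (D), put
\[
I^\al_\D f:=\sum_{Q\in\D}\lambda_Q\ave{f}_Q1_Q,
\qquad
C^\al_\downarrow(\D):=\sup_{P\in\D}\frac1{\lambda_P\mu(P)}
\sum_{Q\in\D,\,Q\subset P}\lambda_Q\mu(Q).
\]

\begin{theorem}\label{thm:DyadicRiesz}
Let $\D$ be as in {\rm(D)}, and let $\al,\pp,\qq$ be as in
Theorem~\ref{thm:Max}.
\begin{itemize}
\item For all $f\ge0$,
\[
\|I^\al_\D f\|_\qq\le16\,C^\al_\downarrow(\D)\|M_\D\|_{L^\qqd}\|M^\al_\D f\|_\qq.
\]
\item Conversely, $M^\al_\D f\le I^\al_\D|f|$, and if $\al=1/\pp-1/\qq$, then
\[
C^\al_\downarrow(\D)\le8\,[1]_{A_\pp(\D)}[1]_{A_\qq(\D)}
\|I^\al_\D\|_{L^\pp\to L^\qq}.
\]
\end{itemize}
\end{theorem}

The counterpart of the first bullet in \cite{GO26} also assumes
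$[1]_{A_{1/\al}(\D)}<\infty$ and an $A_1$ self-improvement property of $\D$, and
its proof uses a John--Nirenberg inequality. We avoid all three by following the
treatment of potential operators by P\'erez \cite{Per94,Per95}, with the stopping
time for a product of averages that is familiar from multilinear theory
\cite{LOPTT09}.

On $\R^n$, write $B_{x,y}:=B(x,|x-y|)$ and
\[
I^\al f(x):=\int_{\R^n}\frac{f(y)\ud y}{|x-y|^{n(1-\ave{\alpha}_{B_{x,y}})}}.
\]
A dyadic lattice is a family of cubes, any two nested or disjoint, that consists
of one partition of $\R^n$ into cubes of side $2^k$ for each $k\in\mathbb Z$.
With suprema over all dyadic lattices, set
\[
C^\al_\downarrow:=\sup_\D C^\al_\downarrow(\D),
\qquad
C^\al_\uparrow:=\sup_\D\sup_{P\in\D}\sum_{Q\in\D,\,Q\supset P}
\frac{|P|^{1-\ave{\alpha}_P}}{|Q|^{1-\ave{\alpha}_Q}}.
\]

\begin{theorem}[Gon\c{c}alves--Oikari]\label{thm:Riesz}
In the setting {\rm(E)}, let $\al,\pp,\qq$ be as in Theorem~\ref{thm:Max}, and
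let $[1]_{A_{1/\al}(\B)}<\infty$.
\begin{itemize}
\item If $\|M_\B\|_{L^\qqd}$, $C^\al_\downarrow$ and
$\|M^\al_\B\|_{L^\pp\to L^\qq}$ are finite, then so is
$\|I^\al\|_{L^\pp\to L^\qq}$.
\item Let $\al=1/\pp-1/\qq$. If $[1]_{A_\pp(\B)}$, $[1]_{A_\qq(\B)}$,
$C^\al_\uparrow$ and $\|I^\al\|_{L^\pp\to L^\qq}$ are finite, then so are
$C^\al_\downarrow$ and $\|M^\al_\B\|_{L^\pp\to L^\qq}$.
\end{itemize}
\end{theorem}

We do not revisit the Morrey space results of \cite{GO26}.

\subsection{Plan of the paper}
Section~\ref{sect:prelim} proves two standard lemmas, and Section~\ref{sect:max}
proves Theorem~\ref{thm:Max} from them. Section~\ref{sect:riesz} is devoted to
the Riesz potentials.

\section{Preliminaries}\label{sect:prelim}

\subsection{Variable exponent Lebesgue spaces}
For a measurable $\rr:X\to[1,\infty]$, define $\rrd$ by $1/\rr+1/\rrd=1$, and let
\begin{align*}
\rho_\rr(u)&:=\int_{\{r<\infty\}}|u|^\rr\ud\mu+\|u\|_{L^\infty(\{r=\infty\})},\\
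\|u\|_\rr&:=\inf\{\theta>0:\rho_\rr(u/\theta)\le1\}.
\end{align*}
By monotone convergence, $\|u\|_\rr\le1$ if and only if $\rho_\rr(u)\le1$. We
use H\"older's inequality and duality in the following form; compare
\cite[Section~3.2]{DHHR11}.

\begin{lemma}\label{lem:Duality}
Let $1<\rr<\infty$, and let $u,v:X\to[0,\infty]$ be measurable. Then
\[
\int uv\ud\mu\le2\|u\|_\rr\|v\|_\rrd,
\qquad
\|u\|_\rr\le\sup_{g\ge0,\ \|g\|_\rrd\le1}\int ug\ud\mu.
\]
\end{lemma}

\begin{proof}
For the first bound, normalize and integrate $uv\le u^\rr+v^\rrd$. For the
second, by homogeneity it suffices to show that the supremum is at least $1$
when $\|u\|_\rr>1$. By $\sigma$-finiteness, there is then $0\le h\le u$ with
$1<\rho_\rr(h)<\infty$. The function $g:=h^{\rr-1}/\rho_\rr(h)$ satisfies
$\rho_\rrd(g)\le1$ and $\int ug\ud\mu\ge1$.
\end{proof}

\subsection{A covering estimate}
The next lemma is the weak type inequality of Fefferman--Stein \cite{FS71} for
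an indicator function.

\begin{lemma}\label{lem:Cover}
In the setting {\rm(E)} or {\rm(D)}, let $A\subset X$ be measurable. Let
$\Omega$ be a union of sets $B\in\B$, each of which satisfies
$\mu(B\cap A)\ge\mu(B)/2$. Then, for all $g\ge0$,
\[
\int_\Omega g\ud\mu\le2\kappa\int_AM_\B g\ud\mu.
\]
\end{lemma}

\begin{proof}
Countably many of the sets cover $\Omega$, so by monotone convergence we may
assume that there are finitely many. Choose pairwise disjoint sets $B_j$ among
them such that $\Omega\subset\bigcup_jB_j^*$. In (D), take the maximal sets and
$B_j^*=B_j$. In (E), use Vitali's covering lemma and $B_j^*=3B_j$. Since
$M_\B g\ge\ave{g}_{B_j^*}$ on $B_j$, we get
\[
\int_\Omega g\ud\mu\le\sum_j\kappa\,\mu(B_j)\ave{g}_{B_j^*}
\le2\kappa\sum_j\int_{B_j\cap A}M_\B g\ud\mu
\le2\kappa\int_AM_\B g\ud\mu.\qedhere
\]
\end{proof}

\section{Bounds for the maximal operator}\label{sect:max}

We work under the assumptions of Theorem~\ref{thm:Max} and abbreviate
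\[
M:=M_\B,\qquad M^\al:=M^\al_\B,\qquad K:=[1]_{A^\al_{\pp,\qq}(\B)}>0.
\]

\subsection{The necessary condition}
If $B\in\B$ and $\|f\|_\pp\le1$, then
\[
\frac{\lambda_B\|1_B\|_\qq}{\mu(B)}\int_B|f|\ud\mu
\le\|M^\al f\|_\qq\le\|M^\al\|_{L^\pp\to L^\qq}.
\]
By Lemma~\ref{lem:Duality}, the supremum of $\int_B|f|\ud\mu$ over these $f$ is
at least $\|1_B\|_\ppd$. This proves the lower bound of Theorem~\ref{thm:Max}.

\subsection{The upper bound}
We may assume that $K$, $\|M\|_{L^\qqd}$ and $\|M\|_{L^\pp}$ are finite. We
first prove \eqref{eq:Half}, in terms of level sets.

\begin{proposition}\label{prop:Half}
Let $\|Mf\|_\pp\le1$, and put $G:=(Mf)^{\pp/\qq}$. If $B\in\B$ and $t>0$ satisfy
$\lambda_B\ave{|f|}_B>4Kt$, then
\[
\mu(B\cap\{G>t\})\ge\mu(B)/2.
\]
\end{proposition}

\begin{proof}
Let $E:=B\cap\{G\le t\}$. We claim that
\begin{equation}\label{eq:Compare}
\|1_EMf\|_\pp\le\|1_EG\|_\qq.
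\end{equation}
The left-hand side is at most $1$, so it suffices to bound it by every $\theta$
with $\|1_EG\|_\qq<\theta<1$. For such $\theta$, the assumption $\pp\le\qq$
gives
\[
\int_E\Bigl(\frac{Mf}\theta\Bigr)^\pp\ud\mu
=\int_E\frac{G^\qq}{\theta^\pp}\ud\mu
\le\int_E\Bigl(\frac G\theta\Bigr)^\qq\ud\mu\le1,
\]
which proves the claim.

On $E$ we have both $\lambda_BMf>4Kt$ and $G\le t$. H\"older's inequality,
\eqref{eq:Compare} and the definition of $K$ therefore yield
\begin{align*}
4Kt\,\mu(E)\le\lambda_B\int_EMf\ud\mu
&\le2\lambda_B\|1_EMf\|_\pp\|1_B\|_\ppd\\
&\le2t\,\lambda_B\|1_B\|_\qq\|1_B\|_\ppd\le2Kt\,\mu(B).
\end{align*}
Thus $\mu(E)\le\mu(B)/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:Max}]
Let $\|f\|_\pp\le1/\|M\|_{L^\pp}$, so that $\|Mf\|_\pp\le1$, and let $G$ be as
above. Since $\rho_\qq(G)=\rho_\pp(Mf)\le1$, we have $\|G\|_\qq\le1$.

The set $\Omega_t:=\{M^\al f>4Kt\}$ is the union of all $B\in\B$ with
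$\lambda_B\ave{|f|}_B>4Kt$. By Proposition~\ref{prop:Half}, we can apply
Lemma~\ref{lem:Cover} to $\Omega_t$ and $A=\{G>t\}$. Hence, for $g\ge0$ with
$\|g\|_\qqd\le1$,
\begin{align*}
\int g\,M^\al f\ud\mu
&=4K\int_0^\infty\int_{\Omega_t}g\ud\mu\ud t
\le8\kappa K\int_0^\infty\int_{\{G>t\}}Mg\ud\mu\ud t\\
&=8\kappa K\int G\,Mg\ud\mu
\le16\kappa K\|M\|_{L^\qqd}.
\end{align*}
Lemma~\ref{lem:Duality} gives $\|M^\al f\|_\qq\le16\kappa K\|M\|_{L^\qqd}$, and
the theorem follows by homogeneity.
\end{proof}

\begin{remark}
The formula for $\lambda_B$ was never used, so Theorem~\ref{thm:Max} holds for
arbitrary positive coefficients $\lambda_B$. This is why no separate condition
on $\al$ appears.
\end{remark}

\section{Bounds for the Riesz potential}\label{sect:riesz}

In this section we need a known lower bound for the norm of an indicator;
compare \cite{CR24,GO26}.

\begin{lemma}\label{lem:Indicator}
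If $\rr:X\to[1,\infty]$ is measurable and $0<\mu(S)<\infty$, then
$\mu(S)^{\ave{1/r}_S}\le2\|1_S\|_\rr$.
\end{lemma}

\begin{proof}
Let $\theta>\|1_S\|_\rr$ and $u:=\mu(S)^{1/\rr}/\theta$. Almost everywhere on
$S\cap\{r=\infty\}$ we have $u=1/\theta\le1$. On $S\cap\{r<\infty\}$ we have
$u\le1+u^\rr=1+\mu(S)\theta^{-\rr}$. Thus $\ave{u}_S\le2$. Jensen's inequality
for $s\mapsto\mu(S)^s$ now gives
$\mu(S)^{\ave{1/r}_S}\le\theta\ave{u}_S\le2\theta$.
\end{proof}

\subsection{The dyadic Riesz potential}

\begin{proof}[Proof of Theorem~\ref{thm:DyadicRiesz}]
We begin with the second bullet, in which the pointwise bound is clear. For
$P\in\D$, H\"older's inequality gives
\[
\sum_{Q\in\D,\,Q\subset P}\lambda_Q\mu(Q)\le\int_PI^\al_\D1_P\ud\mu
\le2\|I^\al_\D\|_{L^\pp\to L^\qq}\|1_P\|_\pp\|1_P\|_\qqd.
\]
Since $1/\ppd+1/\qq=1-\al$, Lemma~\ref{lem:Indicator} shows that
\[
\|1_P\|_\pp\|1_P\|_\qqd
\le\frac{[1]_{A_\pp(\D)}[1]_{A_\qq(\D)}\,\mu(P)^2}{\|1_P\|_\ppd\|1_P\|_\qq}
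\le4\,[1]_{A_\pp(\D)}[1]_{A_\qq(\D)}\,\lambda_P\mu(P).
\]
The two displays give the bound for $C^\al_\downarrow(\D)$.

For the first bullet, we may assume that its right-hand side is finite. Let
$g\ge0$ with $\|g\|_\qqd\le1$. The numbers $b_Q:=\ave{f}_Q\ave{g}_Q$ are finite,
and
\[
\int g\,I^\al_\D f\ud\mu=\sum_{Q\in\D}\lambda_Q\mu(Q)b_Q.
\]
By Lemma~\ref{lem:Duality}, it suffices to bound this sum over an arbitrary
finite family $\mathcal F\subset\D$ of sets with $b_Q>0$.

For $P\in\mathcal F$, let $\operatorname{ch}(P)$ consist of the maximal
$Q\in\mathcal F$ with $Q\subset P$ and $b_Q>4b_P$. By the Cauchy--Schwarz
inequality,
\[
\sum_{Q\in\operatorname{ch}(P)}\mu(Q)
\le\frac1{2\sqrt{b_P}}\sum_{Q\in\operatorname{ch}(P)}
\Bigl(\int_Qf\ud\mu\Bigr)^{1/2}\Bigl(\int_Qg\ud\mu\Bigr)^{1/2}
\le\frac{\mu(P)}2.
\]
Let $\mathcal S$ consist of the maximal sets of $\mathcal F$ and all sets
obtained from them by iterating $\operatorname{ch}$. The sets
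$E(P):=P\setminus\bigcup\operatorname{ch}(P)$, $P\in\mathcal S$, are pairwise
disjoint, and $\mu(E(P))\ge\mu(P)/2$. If $P$ is the smallest member of
$\mathcal S$ containing a given $Q\in\mathcal F$, then $b_Q\le4b_P$. Therefore
\begin{align*}
\sum_{Q\in\mathcal F}\lambda_Q\mu(Q)b_Q
&\le4C^\al_\downarrow(\D)\sum_{P\in\mathcal S}\lambda_P\mu(P)b_P\\
&\le8C^\al_\downarrow(\D)\sum_{P\in\mathcal S}\int_{E(P)}M^\al_\D f\,M_\D g\ud\mu\\
&\le16C^\al_\downarrow(\D)\|M^\al_\D f\|_\qq\|M_\D\|_{L^\qqd}.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with the dyadic model}
The deduction of Theorem~\ref{thm:Riesz} follows \cite[Section~4]{GO26}, and we
include it for completeness. It uses the one-third trick (see
\cite[Section~3]{Cru14}): there are dyadic lattices $\D^1,\dots,\D^{3^n}$ such
that the closure of every ball $B$ lies in a cube $Q\in\bigcup_j\D^j$ with
$|Q|\le C_n|B|$.

\begin{proof}[Proof of Theorem~\ref{thm:Riesz}]
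Implicit constants may depend on $n$ and $[1]_{A_{1/\al}(\B)}$. Put
$\psi(S):=|S|^{1-\ave{\alpha}_S}$, so that the kernel of $I^\al$ is comparable
to $1/\psi(B_{x,y})$. Let $S$ and $T$ be sets of positive measure contained in a
ball $B$. Lemma~\ref{lem:Indicator} gives
\[
\psi(S)|T|^{\ave{\alpha}_T}\le4\|1_B\|_{1/(1-\al)}\|1_B\|_{1/\al}\lesssim|B|,
\]
which we rewrite as
\begin{equation}\label{eq:Psi}
\psi(S)\lesssim\frac{|B|}{|T|}\,\psi(T).
\end{equation}
In particular, if a ball and a cube are nested and have comparable measures,
then their values of $\psi$ are comparable. Hence, for $f\ge0$ and every dyadic
lattice $\D$,
\begin{equation}\label{eq:Transfer}
M^\al_\D f\lesssim M^\al_\B f\lesssim\sum_jM^\al_{\D^j}f,
\qquad
I^\al f\lesssim\sum_jI^\al_{\D^j}f.
\end{equation}
For the last bound, note that a cube containing the closure of $B_{x,y}$
contains both $x$ and $y$. Enclosing cubes in balls also gives
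$M_\D f\lesssim M_\B f$, and $[1]_{A_\rr(\D)}\lesssim[1]_{A_\rr(\B)}$ for every
$\rr$. The first bullet now follows from \eqref{eq:Transfer} and the first
bullet of Theorem~\ref{thm:DyadicRiesz}.

For the second bullet, let $x\ne y$. The kernel of $I^\al_\D$ vanishes at
$(x,y)$ unless some cube of $\D$ contains both points. If $P$ is the smallest
such cube, the kernel equals
\[
\sum_{Q\in\D,\,Q\supset P}\frac1{\psi(Q)}\le\frac{C^\al_\uparrow}{\psi(P)}
\lesssim\frac{C^\al_\uparrow}{\psi(B_{x,y})},
\]
where we used \eqref{eq:Psi} with $S=B_{x,y}$, $T=P$ and
$B=B(x,2\operatorname{diam}P)$. Thus $I^\al_\D f\lesssim C^\al_\uparrow I^\al f$
for $f\ge0$. The second bullet of Theorem~\ref{thm:DyadicRiesz} then bounds
$C^\al_\downarrow(\D)$ and $\|M^\al_\D\|_{L^\pp\to L^\qq}$ uniformly in $\D$.
Finally, $M^\al_\B$ is bounded by \eqref{eq:Transfer}.
\end{proof}

\end{document}
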